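# How often to sample when calculating the barycenter of a weighted graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gadat, Gavra and Risser compute the Fréchet mean of a weighted graph by a simulated annealing diffusion whose drift is resampled at a rate $\alpha_t$. For the inverse temperature $b\log(1+t)$ with $b$ subcritical, they prove convergence in entropy when $\alpha_t$ grows like a power of $t$. We determine the exact growth that is needed. Convergence in entropy holds on all graphs if and only if $\alpha_t/\log^3t\to\infty$. Convergence in probability to the barycenter holds on all graphs if and only if $\alpha_t/\log^2t\to\infty$. We also strengthen convergence in entropy to uniform convergence of the relative density, reach the critical value of $b$, and prove convergence of the jump algorithm used in practice.

## 1. Introduction

The Fréchet mean provides a notion of average on a weighted graph. Finding it is a non-convex problem, and the law $\nu$ that weights the nodes may be known only through a stream of observations. Gadat, Gavra and Risser [6] proposed a simulated annealing (S.A.) diffusion that uses one observation at a time and renews it at a rate $\alpha_t$. This rate determines the cost of the method.

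Let $\beta_t=b\log(1+t)$ be the inverse temperature and $c^\star$ the critical depth of the energy. The main theorem of [6] says that the entropy of the process relative to the Gibbs measure tends to zero if $\alpha_t=\lambda(1+t)$ and $bc^\star<1$. (The arXiv statement prints the inequality on $b$ in reverse; we quote what is proved.) The proof also allows $\alpha_t\sim\lambda t^\gamma$ with $\gamma>bc^\star$. A power of $t$ appears because the homogenization error is compared with the spectral gap, which is $t^{-bc^\star+o(1)}$.

Related work falls into two groups.

- **Annealing with noisy observations.** The main theorems of Arnaudon and Miclo on the circle [2] and on manifolds [1] use intensities at least linear in $t$. Bouttier and Gavra [3] use polynomially growing samples on finite spaces. The method of [6] is adapted to large graphs in [7], and its Euclidean analogue at fixed temperature is studied in [10]. Kushner [11] analyzed Euclidean stochastic approximation with logarithmic steps by large deviations. That scaling corresponds to the borderline $\alpha_t\asymp\beta_t^2$ below.
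- **Annealing with the exact energy.** The critical depths go back to Hajek [8] and to Holley, Kusuoka and Stroock [9]. Wang and Zhu [16] recently studied critical cooling in $\mathbb R^d$. Like us, they freeze the temperature on a final time interval.

We show that the homogenization error need not be smaller than the spectral gap, and we find the optimal intensities. As a result, $t(\log t)^{2+o(1)}$ observations up to time $t$ suffice, against order $t^2$ in the theorem of [6].

Section 2 describes the algorithms and Section 3 states the results. Convergence is proved in Section 4 and optimality in Section 5. Section 6 establishes the isoperimetric inequality used in the proof.

## 2. Stochastic algorithms on a quantum graph

### 2.1. Fréchet mean and critical depths

Let $G=(V,E)$ be a finite connected graph with positive edge lengths, and let $\nu$ be a probability on $V$. Let $\Gamma$ be the associated quantum graph, with geodesic distance $d$, diameter $D$ and length measure $dx$. Set
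$$U_y=d(\cdot,y)^2,\qquad U=\sum_y\nu(y)U_y,\qquad M_\nu=\operatorname*{arg\,min}_\Gamma U,\qquad \mu_\beta=\frac{e^{-\beta U}}{\int_\Gamma e^{-\beta U}dx}.$$
We identify measures with their densities. After adding finitely many vertices of degree two, we may assume that on each edge every $d(\cdot,y)$, $y\in\operatorname{supp}\nu$, is affine and $U$ is strictly monotone. Then $U_y''=U''=2$, so $U_y'-U'$ is constant on each edge.

Let $H(x,z)$ be the minimum, over paths from $x$ to $z$, of the maximum of $U$ along the path. Define
$$c^\star=\max_{x,z}\,[H(x,z)-U(x)-U(z)]+\min U,\qquad c^\circ=\max_x\min_{z\in M_\nu}[H(x,z)-U(x)].$$
The first constant is that of [6] and the second is Hajek's. We have $c^\circ\le c^\star$, with equality when the barycenter is unique.

### 2.2. The two algorithms

Write $\partial_eu(x)$ for the derivative of $u$ going away from $x$ in direction $e$. Let $\mathcal D$ be the space of continuous functions whose derivative is Lipschitz on each edge and which satisfy $\sum_e\partial_eu(v)=0$ at each vertex.

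Throughout, $\beta_t=b\log(1+t)$ with $b>0$, and $\alpha$ is positive and continuous. The **switching diffusion** $Z_t=(X_t,Y_t)\in\Gamma\times\operatorname{supp}\nu$, which is the process analyzed in [6], has generator
$$\mathcal L_tu=\tfrac12u''-\tfrac{\beta_t}2U_y'u'+\alpha_t(\Pi u-u),\qquad \Pi u(x)=\sum_y\nu(y)u(x,y).\tag{1}$$
The **jump algorithm** $Z_t=X_t$ is Algorithm 3 of [6], where it is implemented but not analyzed. Its generator is
$$\mathcal L_tu(x)=\tfrac12u''(x)+\alpha_t\sum_y\nu(y)\big[u\big(\gamma_{x,y}(1\wedge\beta_t/\alpha_t)\big)-u(x)\big],\tag{2}$$
where $\gamma_{x,y}:[0,1]\to\Gamma$ is a measurably chosen constant-speed geodesic from $x$ to $y$.

Both approximate $\frac12u''-\frac{\beta_t}2U'u'$. We have normalized the drift so that this operator is reversible for $\mu_{\beta_t}$, as the argument of [6] requires. Between Poisson times the processes are graph diffusions with bounded drift [5]. Itô's formula [4] and approximation give Dynkin's formula on $\mathcal D$.

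## 3. Convergence of the homogenized S.A.

An *initial condition* consists of a starting time and a law for $Z$ at that time. Let $n_t$ be the law of $X_t$ and put $J_t=KL(n_t\|\mu_{\beta_t})$. We call the algorithm *consistent* if $d(X_t,M_\nu)\to0$ in probability. By Pinsker's inequality, $J_t\to0$ implies consistency.

**Theorem 1.** *Assume $\alpha_t/\log^3t\to\infty$. For either algorithm, the following are equivalent:*

*(a) $bc^\star\le1$;*

*(b) $\|n_t/\mu_{\beta_t}-1\|_\infty\to0$ for every initial condition;*

*(c) $J_t\to0$ for every initial condition.*

*Moreover, if $0<\gamma<1-bc^\star$, then for large $t$,*
$$\sqrt{J_t}\le\Big\|\frac{n_t}{\mu_{\beta_t}}-1\Big\|_\infty\le C\Big(\frac{\beta_t^3}{\min_{[t/2,t]}\alpha}+t^{-\gamma}\Big).\tag{3}$$

**Theorem 2.** *Assume $\alpha_t/\log^2t\to\infty$. Consider either algorithm and any initial condition.*

*(i) If $bc^\circ<1$, then $n_t\le t^{o(1)}\mu_{\beta_t}$ uniformly on $\Gamma$. Hence the algorithm is consistent, and for every $\eta>0$,*
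$$\mathbb P\big(U(X_t)\ge\min U+\eta\big)\le t^{-b\eta+o(1)}.$$
*The same holds when $bc^\circ=1$, provided that $\liminf\alpha_t/\log^3t>0$.*

*(ii) If $bc^\circ>1$, the algorithm is not consistent.*

**Theorem 3.** *Fix $b>0$ and a nondecreasing $\alpha$, and consider the switching diffusion.*

*(i) It is consistent on every $(G,\nu)$ with $bc^\star<1$ if and only if $\alpha_t/\log^2t\to\infty$.*

*(ii) It satisfies $J_t\to0$ on every $(G,\nu)$ with $bc^\star<1$ if and only if $\alpha_t/\log^3t\to\infty$.*

*When either condition fails, there is a counterexample with six vertices.*

It is stated without proof in [6] that consistency is equivalent to $bc^\star<1$. For the intensities considered there, Theorem 2 shows that the correct condition is $bc^\circ\le1$.

We do not claim that the intensities are optimal for the jump algorithm. We also leave open the case $bc^\circ=1$ with $\liminf\alpha_t/\log^3t=0$. The results are asymptotic, and the constants may be very large for large graphs.

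The idea of the proof is as follows. After smoothing $n_t$ at scale $1/\beta$, the sampling noise acts like an unknown drift of size $\beta^3/\alpha$. We show that such a drift changes $\log(n_t/\mu_\beta)$ by at most a constant times its size, however deep the wells are. To do so, we follow the largest mass that the smoothed law gives to a set of prescribed Gibbs measure. This device comes from Lovász and Simonovits [12] and from symmetrization [15]. The decisive estimate is that the reciprocal of the isoperimetric profile of $\mu_\beta$ has an integral bounded uniformly in $\beta$ (Proposition 10).

## 4. Proof of convergence

In Sections 4.1–4.4 we work on a *window* $[t_0,t_1]$ on which
$$\alpha_t\ge\beta^2/\epsilon,\qquad|\beta_t-\beta|\le\epsilon\beta,\tag{4}$$
where $\beta$ is large and $\epsilon\in(0,1]$. The law at time $t_0$ is arbitrary. Put
$$\mu=\mu_\beta,\qquad \hat{\mathcal L}u=\tfrac12u''-\tfrac\beta2U'u',\qquad f_t=n_t/\mu.$$
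In these sections and in Section 6, the constants $C$ and those in $\asymp$ depend only on $(G,\nu)$.

### 4.1. Local estimates

Let $k_r$ be the kernel of the Brownian semigroup $K_r$ on $\Gamma$. Roth's formula [14] reads
$$k_r(x,z)=(2\pi r)^{-1/2}\sum_Pa_Pe^{-|P|^2/2r}.$$
The sum is over walks from $x$ to $z$ that turn back only at vertices. The coefficient $a_P$ is a product of factors $2/\deg v$ for transmissions and $2/\deg v-1$ for reflections, so $|a_P|\le1$.

The number of walks grows at most exponentially with their length. On a given pair of edges, each term is a function of $x+z$ or of $x-z$. Hence, with $g_r(x,z)=r^{-1/2}e^{-d(x,z)^2/4r}$ and $r\le1$,
$$|\partial_z^jk_r|\le Cr^{-j/2}g_r\quad(j=0,1,2),\qquad \partial_xk_r=\partial_z\tilde k_r\ \text{ with }|\tilde k_r|\le Cg_r.\tag{5}$$

Call $w>0$ *tame* if $w(x)\le Ce^{C\beta d(x,z)}w(z)$ for all $x,z$. For example, $\mu$ is tame. For tame $w$, $r\le\beta^{-2}$ and $u\in\mathcal D$,
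$$\int g_r(x,z)w(z)\,dz\le Cw(x),\qquad \|u'w\|_\infty\le C\int(|u''|+\beta|u'|)\,w.\tag{6}$$
The first bound holds because spheres have boundedly many points. The second is the elementary Sobolev inequality on segments of length $1/\beta$.

We smooth with the resolvent $R=\beta^2(\beta^2-\hat{\mathcal L})^{-1}$. This Markov operator maps $L^\infty$ into $\mathcal D$. It has a continuous kernel, which satisfies
$$\mu(z)R(z,x)=\mu(x)R(x,z),\qquad R(z,x)=h_x(z)R(x,x).$$
Here $h_x(z)=\mathbb E_ze^{-\beta^2T_x}$, and $T_x$ is the hitting time of $x$ by the $\hat{\mathcal L}$-diffusion.

**Lemma 4.** *There is a constant $a_0$ such that $h_x(z)\le Ce^{a_0\beta d(z,z')}h_x(z')$. Moreover, $R(z,x)\asymp\beta h_x(z)$. If $A$ is open with finite boundary and $u=R\mathbf 1_A$, then*
$$|u''|+\beta|u'|\le C\beta^2\sum_{x\in\partial A}h_x.$$

*Proof.* During a time $\beta^{-2}$, Brownian motion hits a given point at distance at most $1/\beta$ with probability at least $1/C$. It also stays within $1/\beta$ of its starting point with probability at least $1/C$. Both facts follow by scaling on a star. By Girsanov's theorem they persist under a drift bounded by $C\beta$.

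Chaining along a geodesic with $h_x(z')\ge h_z(z')h_x(z)$ gives the first claim. On $B(x,1/\beta)$ we then have $R(x,\cdot)\asymp R(x,x)$. The integral of $R(x,\cdot)$ over this ball lies in $[1/C,1]$, so $R(x,x)\asymp\beta$.

Let $h=\sum_{x\in\partial A}h_x$. A path cannot enter or leave $A$ without hitting $\partial A$, so $|u-\mathbf 1_A|\le h$. On a segment of length $1/\beta$ in an edge, the oscillation of $u$ is thus at most $2\max h$; this is trivial if the segment meets $\partial A$. Hence $|u'|\le C\beta h$ somewhere on the segment. The equation $u''=\beta U'u'+2\beta^2(u-\mathbf 1_A)$ and Gronwall's lemma finish the proof. ∎

With $a=a_0+2D+1$, define
$$\hat n_t(x)=\int R(z,x)\,n_t(dz),\qquad \hat f_t=\frac{\hat n_t}\mu,\qquad \omega_t(x)=\beta\int e^{-a\beta d(x,z)}n_t(dz).$$
The function $\omega_t$ is tame. By Fubini's theorem,
$$\int w\,\omega_t\asymp\int w\,dn_t\qquad\text{whenever } w(x)\le Ce^{(a-1)\beta d(x,z)}w(z).\tag{7}$$
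Lemma 4 then gives
$$\omega_t\le C\hat n_t,\qquad \hat n_t(x)\asymp\beta\int h_x\,\omega_t.\tag{8}$$

**Lemma 5.** *In the window, $\omega_s\le Ce^{C\beta^2|t-s|}\omega_t$, and the same holds for $\hat n$. For $t\ge t_0+2\beta^{-2}$ we have $n_t\le C\omega_t$, and hence $f_t\le C\hat f_t$.*

*Proof.* The jumps in (2) have length at most $\varrho_t=2D\beta/\alpha_t\le2D\epsilon/\beta$. Put $\mathcal B_tu=\mathcal L_tu-\frac12u''$. For $u\in\mathcal D$,
$$|\mathcal B_tu|\le C\beta\,\mathcal A_t|u'|,\tag{9}$$
where $\mathcal A_t$ is the identity for (1), and $\mathcal A_t\psi(x)=\varrho_t^{-1}\int_{B(x,\varrho_t)}\psi$ for (2). The operator $\mathcal A_t$ is symmetric, and it is bounded for each norm $\|w\,\cdot\|_p$ with $w$ tame.

Fix $x_0$, and let $w=e^{-a\beta d(x_0,\cdot)}$ and $\phi=K_{\beta^{-2}}w$. By (5) and (6), $\phi\le Cw$ and $K_{\beta^{-2}}(1/w)\le C/w$. Jensen's inequality then gives $\phi\asymp w$. Likewise $|\phi'|\le C\beta w$ and $|\phi''|\le C\beta^2w$. Thus $|\mathcal L_t\phi|\le C\beta^2\phi$. Gronwall's lemma proves the claim for $\omega$, and (8) transfers it to $\hat n$.

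Dynkin's formula along the Brownian semigroup gives
$$n_t(x)=\int k_s(x,z)\,n_{t-s}(dz)+\int_0^s\mathbb E\big[\mathcal B_{t-r}k_r(x,\cdot)(Z_{t-r})\big]dr.\tag{10}$$
For $r\le\beta^{-2}$ and the norms $\|w\,\cdot\|_p$, the kernel $g_r$ maps measures to $L^2$, and $L^2$ to $L^\infty$, with norm at most $Cr^{-1/4}$. Take $s=\beta^{-2}$ and apply (10) once for each of these two steps. By (5) and (9), each step costs a factor
$$Cs^{-1/4}+C\beta\int_0^sr^{-3/4}dr\le C\sqrt\beta.$$
Therefore
$$\|wn_t\|_\infty\le C\beta\sup_{r\in[t-2s,t]}\int w\,dn_r\le C\omega_t(x_0).$$
Since $x_0$ is arbitrary, the lemma follows. ∎

### 4.2. Study of the homogenization error

**Proposition 6.** *For $t\ge t_0+3\beta^{-2}$ and $u\in\mathcal D$,*
$$\big|\mathbb E(\mathcal L_t-\hat{\mathcal L})u(Z_t)\big|\le C\epsilon N(u),\qquad N(u)=\int(|u''|+\beta|u'|)\,\omega_t.$$

*Proof.* By (4) and Lemma 5, replacing $\beta$ by $\beta_t$ in $\hat{\mathcal L}$ costs at most $C\epsilon N(u)$. We make this replacement.

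**Jump algorithm.** If $x$ is farther than $\varrho_t$ from the vertices, its jump towards $y$ is $-\beta_tU_y'(x)/2\alpha_t$. By Taylor's formula the error at $x$ is at most $\alpha_t\varrho_t\int_{B(x,\varrho_t)}|u''|$. These points contribute at most $C\alpha_t\varrho_t^2N(u)\le C\epsilon N(u)$.

The remaining points have total length at most $C\varrho_t$. By (6) and (9), they contribute at most $C\varrho_t\beta N(u)\le C\epsilon N(u)$.

**Switching diffusion.** The error is $-\frac{\beta_t}2\mathbb E\psi_{Y_t}(X_t)$, where $\psi_y=(U_y'-U')u'$. For $r<t$ put
$$\varphi(r,x,y)=e^{-\int_r^t\alpha}\,K_{t-r}\psi_y(x).$$
Since $\Pi\varphi=0$, we have $(\partial_r+\mathcal L_r)\varphi=-\frac{\beta_r}2U_y'\varphi'$. Consequently, with $s=t-\beta^{-2}$,
$$|\mathbb E\psi_{Y_t}(X_t)|\le\mathbb E|\varphi(s,Z_s)|+C\beta\int_s^t\mathbb E|\varphi'(r,Z_r)|\,dr.$$
On $[s,t]$, Lemma 5 gives $n_r\le C\omega_t$. The first term is therefore at most $Ce^{-1/\epsilon}N(u)/\beta$.

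For the second term, (5) and integration by parts on each edge give
$$|(K_{t-r}\psi_y)'(x)|\le C\int g_{t-r}(x,z)|u''(z)|\,dz+C\sum_{v,e}g_{t-r}(x,v)|\partial_eu(v)|.$$
By (6), it follows that $\mathbb E|\varphi'(r,Z_r)|\le Ce^{-\beta^2(t-r)/\epsilon}N(u)$. Integrating in $r$ yields $|\mathbb E\psi_{Y_t}(X_t)|\le C\epsilon N(u)/\beta$. ∎

Let $A$ be open with finite boundary. Let $\vec\partial A$ be the set of pairs $(x,e)$ such that $x\in\partial A$ and $e$ points into $A$.

For $t\ge t_0+3\beta^{-2}$ we have $\hat f_t=Rf_t\in\mathcal D$. The function $\hat n_t(A)=\mathbb E\,R\mathbf 1_A(X_t)$ is $C^1$ in $t$, because the laws are weakly continuous and have bounded densities. By symmetry,
$$\int\hat{\mathcal L}R\mathbf 1_A\,dn_t=\int_A\hat{\mathcal L}\hat f_t\,d\mu=\tfrac12\int_A(\mu\hat f_t')'\,dx.$$
Apply Proposition 6 to $R\mathbf 1_A$, and use Lemma 4 and (8). With $\delta=C\epsilon\beta$, we obtain
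$$\frac d{dt}\hat n_t(A)\le-\frac12\sum_{(x,e)\in\vec\partial A}\mu(x)\,\partial_e\hat f_t(x)+\frac\delta2\sum_{x\in\partial A}\hat n_t(x).\tag{11}$$

### 4.3. Study of the smoothed density

Let $s_0\asymp\beta^{-1/2}$ be the number given by Proposition 10.

**Proposition 7.** *Let $(\bar s,c)$ be either $(1,c^\star)$ or $(s_0,c^\circ)$. Put $T=\beta^{-1/2}e^{c\beta}$, $\Lambda=C\epsilon\beta$, $F=\|\hat f_{t_0}\|_\infty$ and*
$$\mathcal R_t=Ce^{3\Lambda}\Big(F+\frac1{\bar s}\Big)\exp\Big(-\frac{t-t_0}{Ce^\Lambda T}\Big).$$
*Throughout the window, $\hat f_t\le e^\Lambda/\bar s+\mathcal R_t$. In the case $(1,c^\star)$ we also have $\hat f_t\ge e^{-\Lambda}-\mathcal R_t$.*

*Proof.* By Lemma 5, the first $3\beta^{-2}$ units of time only affect the constants. We may thus assume that (11) holds from time $t_0$ on. Define
$$\Phi_t(s)=\max\{\hat n_t(A):\mu(A)=s\}.$$
This function is jointly continuous. It is $C^1$ in $s$: its derivative is the decreasing rearrangement of $\hat f_t$, which is continuous because $\Gamma$ is connected. In particular, $\Phi_t'(0)=\max\hat f_t$ and $\Phi_t'(1)=\min\hat f_t$.

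**A barrier.** Let $q$ be the function of Proposition 10, and let $m(s)=\min(s,\bar s-s)$. Then $\delta\int_0^{\bar s}q\le\Lambda$ and $mq\le CT$.

Let $\zeta$ solve $\zeta''+\delta q\zeta'=0$ with $\zeta(0)=0$ and $\zeta(\bar s)=1$. Then
$$e^{-\Lambda}\le\bar s\,\zeta'\le e^\Lambda.$$
Let $\psi_1$ solve $\psi_1''+\delta q\psi_1'=-q$ with zero boundary values. The integrating factor shows that $\psi_1\ge0$ and $|\psi_1'|\le e^\Lambda\int q$. Hence $\psi=\psi_1+\bar s\,\zeta(1-\zeta)$ satisfies
$$\tfrac12e^{-\Lambda}m\le\psi\le Ce^\Lambda m,\qquad \psi''+\delta q\psi'<-q\le-2\kappa q^2\psi,$$
where $\kappa=1/(Ce^\Lambda T)$. For $\eta>0$ set
$$\Psi(t,s)=\zeta(s)+Be^{-\kappa(t-t_0)}\psi(s)+\eta,\qquad B=2e^\Lambda(F+e^\Lambda/\bar s).$$
Then
$$\Psi''+\delta q\Psi'<2q^2\,\partial_t\Psi\le0.\tag{12}$$
Since $\Phi_{t_0}(s)\le\min(Fs,1)$, we have $\Phi_{t_0}-\zeta\le(F+e^\Lambda/\bar s)m$. Thus $\Phi<\Psi$ at $t=t_0$. The same inequality holds at $s=0$ and at $s=\bar s$ for all $t$.

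**No contact.** Suppose that $\Phi$ first touches $\Psi$ at $(t,s)$. Put $\xi=\Phi_t'(s)=\Psi'(t,s)>0$. By (12), $\Psi''(t,s)<0$.

An optimal set $A$ satisfies $\{\hat f_t>\xi\}\subset A\subset\{\hat f_t\ge\xi\}$. If $\mu(A')=s+\sigma$, the inequality $\hat n_t(A')\le\Psi(t,s+\sigma)$ becomes
$$\int_{A\triangle A'}|\hat f_t-\xi|\,d\mu\ge\tfrac12|\Psi''|\sigma^2+o(\sigma^2).\tag{13}$$

No directional derivative of $\hat f_t$ can vanish on $\{\hat f_t=\xi\}$. Otherwise, a segment $I$ of length $\rho$ in that direction would satisfy $\int_I|\hat f_t-\xi|\,d\mu=o(\rho^2)$. One of the sets $A\cup I$ and $A\setminus I$ has $|\sigma|\ge\mu(I)/2$, which contradicts (13). The level set is therefore finite, and we may take $A=\{\hat f_t>\xi\}$.

Let $P=\sum_{\vec\partial A}\mu(x)$. Proposition 10 gives $P\ge1/q(s)$. Remove from $A$ a segment of length $\rho$ at each element of $\vec\partial A$, and let $\rho\to0$ in (13). This gives
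$$\sum_{\vec\partial A}\mu(x)\,\partial_e\hat f_t(x)\ge|\Psi''|P^2.$$
By (11) and (12),
$$\frac d{dt}\hat n_t(A)\le\tfrac12P^2\Psi''+\tfrac\delta2P\Psi'\le\tfrac12P^2(\Psi''+\delta q\Psi')<\partial_t\Psi.$$
This is impossible, because $\hat n_r(A)-\Psi(r,s)$ is negative for $r<t$ and zero at $r=t$.

Letting $\eta\to0$ gives $\Phi_t\le\zeta+\mathcal R_tm$. Comparing derivatives at $s=0$, and at $s=1$ when $\bar s=1$, proves the proposition. ∎

### 4.4. Removing the smoothing

**Lemma 8.** *For $t\ge t_0+2$,*
$$\|f_t-1\|_\infty\le C\sup_{r\in[t-1,t]}\|\hat f_r-1\|_\infty+C\epsilon\log(e/\epsilon)+e^{-\beta^2/2}.$$

*Proof.* Let $s=\theta\beta^{-2}$ with $\theta\le1$. Subtract from (10) the corresponding identity for the stationary $\hat{\mathcal L}$-diffusion. This writes $(n_t-\mu)(x)$ as the sum of three terms:
$$\int k_s(x,\cdot)(n_{t-s}-\mu),\qquad -\frac\beta2\int_0^s\!\!\int U'\,\partial_zk_r(x,\cdot)\,(n_{t-r}-\mu)\,dr,$$
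$$\int_0^s\mathbb E(\mathcal L_{t-r}-\hat{\mathcal L})k_r(x,\cdot)(Z_{t-r})\,dr.$$

By (5) and (6), the second term is bounded by $C\sqrt\theta\,\mu(x)\sup_{[t-s,t]}\|f_r-1\|_\infty$. Fix $\theta$ so that $C\sqrt\theta\le\frac12$.

For the first term, write $k_s(x,\cdot)=R\varphi$ with $\varphi=(1-\beta^{-2}\hat{\mathcal L})k_s(x,\cdot)$. Then $|\varphi|\le Cg_s(x,\cdot)$. The term equals $\int\varphi\,(\hat n_{t-s}-\mu)$, so it is bounded by $C\mu(x)\|\hat f_{t-s}-1\|_\infty$.

By (9) and Proposition 6, the third term is bounded by
$$C\omega_t(x)\int_0^s\min(\beta r^{-1/2},\epsilon/r)\,dr\le C\epsilon\log(e/\epsilon)\,\hat n_t(x).$$
Divide by $\mu(x)$, use $\epsilon\log(e/\epsilon)\le1$, and iterate $\lfloor\beta^2\rfloor$ times. Lemma 5 gives $f_r\le e^{C\beta}$, so the remainder is at most $2^{-\lfloor\beta^2\rfloor}e^{C\beta}\le e^{-\beta^2/2}$. ∎

### 4.5. Convergence of the density

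From now on constants may also depend on the schedules. For large $t$ and $2\le\tau\le t/2$, the window $[t-\tau,t]$ satisfies (4) with
$$\beta=\beta_t,\qquad \epsilon=\frac{\beta^2}{\min_{[t/2,t]}\alpha}+\frac{2b\tau}{t\beta}.$$
We always have $F\le e^{C\beta}$ and $\log(e/\epsilon)\le C\beta$.

**Subcritical cooling.** Suppose $bc^\circ<1$ and $\alpha_t/\beta_t^2\to\infty$. Take $\tau=t/2$ and the pair $(s_0,c^\circ)$. Then $\Lambda=o(\beta)$ and $\tau/(e^\Lambda T)=t^{1-bc^\circ+o(1)}$, so $\mathcal R_t\to0$. Hence $f_t\le C\sqrt\beta\,e^\Lambda=t^{o(1)}$. This is Theorem 2(i) for $bc^\circ<1$.

Under the hypotheses of (3), take $\tau=t^{1-\gamma}$ and the pair $(1,c^\star)$. Then $\Lambda\to0$, and $\mathcal R_{t-1}$ decays faster than any power of $t$. Proposition 7 and Lemma 8 give $\|f_t-1\|_\infty\le C\epsilon\beta$. Since $J_t\le\int(f_t-1)^2d\mu$, this proves (3).

**Critical cooling.** Take either pair $(\bar s,c)$, and suppose that $bc\le1$ and $\liminf\alpha_t/\beta_t^3>0$. Choose $\tau=t\beta^{-1/4}$. Then $\Lambda$ is bounded and $\tau/T\ge\beta^{1/4}/2$.

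Let $S(t)=\|n_t/\mu_{\beta_t}\|_\infty$, which is locally bounded for large $t$. Since $F\le CS(t-\tau)$, Lemma 5 and Proposition 7 give
$$S(t)\le C/\bar s+\tfrac12S(t-\tau)$$
for large $t$. Iterating gives $S(t)\le C/\bar s$.

For the pair $(s_0,c^\circ)$, this reads $S(t)\le C\sqrt{\beta_t}$ and completes Theorem 2(i). For the pair $(1,c^\star)$, it shows that $F$ is bounded, so $\mathcal R_{t-1}\to0$. If $\alpha_t/\beta_t^3\to\infty$, then also $\Lambda\to0$. Proposition 7 and Lemma 8 now prove (a)⇒(b) in Theorem 1. The implication (b)⇒(c) is immediate.

## 5. Optimality of the schedules

### 5.1. The cooling constant

**Proposition 9.** *Assume $\alpha_t/\beta_t^2\to\infty$. Let $x_0\in\Gamma$ and $c>1/b$, and let $W$ be the component of $\{U<U(x_0)+c\}$ containing $x_0$. There is a neighborhood $W_0\subset W$ of $x_0$ with the following property. For large $t$, either algorithm started in $W_0$ at time $t$ satisfies*
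$$\mathbb P(X_{2^kt}\in W_0\text{ for all }k\ge0)\ge3/4.$$

*Proof.* Choose levels $m_0>U(x_0)$ and $m_1$ with $m_0+1/b<m_1<U(x_0)+c$, such that $m_0$ is not the value of $U$ at a vertex. Choose $\eta>0$ so that $[m_0-2\eta,m_0+2\eta]$ contains no such value. Put $W_0=W\cap\{U\le m_0\}$.

Start at $z\in W_0$ and use the window $[t,2t]$, with $\beta=\beta_t$ and $\epsilon=o(1)$. Lemma 4 gives $F\le C\beta/\mu(z)$. Proposition 7 then gives $\hat n_r\le e^{o(\beta)-\beta(U-m_0)}$. With $\phi=e^{\beta(U-m_0)/2}$, we deduce from (7) and (8) that
$$\mathbb E\phi(X_r)^2\le e^{o(\beta)},\qquad r\in[t,2t].\tag{14}$$

Fix $\chi\in\mathcal D$ with $0\le\chi\le\mathbf 1_W$ and $\chi=1$ on $W\cap\{U\le m_1\}$. Then $|\mathcal L_r\chi|\le C\beta\mathbf 1_{\{U\ge m_1-o(1)\}}$. Dynkin's formula and (14) give
$$\mathbb P(X_{2t}\notin W)\le t^{1-b(m_1-m_0)+o(1)}.$$

Next let $u=\chi_1(U-m_0)\phi$, where $0\le\chi_1\le1$ is smooth, equal to $1$ on $[-\eta,\eta]$ and supported in $[-2\eta,2\eta]$. On the band $|U-m_0|\le\eta$, the slope $|U'|$ is bounded below, so $\hat{\mathcal L}u\le-\beta^2u/C$. Everywhere, $|u''|+\beta|u'|\le C\beta^2\phi$.

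By (14), the complement of the band contributes at most $e^{-\beta\eta/2+o(\beta)}$ to $\mathbb E\phi(X_r)$. For $r\ge t+1$, Proposition 6 and (7) therefore give
$$\frac d{dr}\mathbb Eu(X_r)\le-(C^{-1}-C\epsilon)\beta^2\,\mathbb Eu(X_r)+e^{-\beta\eta/3}.$$
Hence $\mathbb Eu(X_{2t})\le e^{-\beta\eta/4}$. Together with (14), this gives $\mathbb P(U(X_{2t})>m_0)\le2e^{-\beta\eta/4}$.

Thus $\mathbb P(X_{2t}\notin W_0)$ is at most a negative power of $t$, uniformly in the starting state. We conclude by summing over the times $2^kt$. ∎

Suppose $bc^\circ>1$. Take $x_0$ attaining $c^\circ$, and $c\in(1/b,c^\circ)$. Then $\overline W\cap M_\nu=\emptyset$. From any initial condition, $X_t\in W_0$ with positive probability: there may be no Poisson event before $t$, and a diffusion with bounded drift has full support. This proves Theorem 2(ii).

Suppose $bc^\star>1$. Take a pair of points attaining $c^\star$, and $c\in(1/b,c^\star)$. The two corresponding sets $W$ are disjoint. Starting from these two points at a large time $t$ gives laws at total variation distance at least $1/2$ at all times $2^kt$. They cannot both approach the Gibbs measures. This proves (c)⇒(a) and completes Theorem 1.

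### 5.2. A graph with six vertices

The sufficiency in Theorem 3 follows from Theorems 1 and 2. We turn to necessity.

Let $L$ be large and $\ell=1/(4bL)$, with $L\ge100\ell$, and let $\ell'\in(2\ell,3\ell]$. Take vertices $o,p,y_0,\dots,y_3$, with $\nu$ uniform on the $y_i$. The edges are:

- $op$, of length $\ell+\ell'$;
- $oy_i$ for $0\le i\le3$, of length $L-\ell$;
- $py_i$ for $1\le i\le3$, of length $L-\ell'$.

Parametrize $op$ by $[-\ell,\ell']$. On this edge, $d(x,y_0)=L+x$ and $d(x,y_i)=L-|x|$ for $i\ge1$. Thus
$$U(x)=(L+x)^2\quad(x\le0),\qquad U(x)=L^2-Lx+x^2\quad(x\ge0).$$
The gradient is noisy only on the $p$ side of the saddle at $0$. This is what will favor $o$.

Differentiating the distances shows that $U$ increases from $o$ along $oy_0$, and from $p$ along each $py_i$. Along $oy_i$, $i\ge1$, it increases up to distance $L-\ell'$ from $o$ and then decreases. Every point is therefore joined to $o$ or to $p$ by a descending path.

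For $\ell'=3\ell$ we have $M_\nu=\{p\}$. For a suitable $\ell'\in(2\ell,3\ell)$ we have $M_\nu=\{o,p\}$. In both cases $c^\star\le L^2-U(o)\le1/(2b)$.

Suppose that $\alpha_t\le\lambda\beta_t^j$ along a sequence $t\to\infty$, with $j\in\{2,3\}$. Cut $[t/2,t]$ into $\lceil\beta_t^4\rceil$ equal intervals, and select one on which the increment of $\alpha$ is smallest. Let $\tau$ be its length, and let $\alpha,\beta$ be the values of the schedules at its left endpoint. For $s$ in this interval,
$$\tau=e^{\beta/b-o(\beta)},\quad \alpha\le2\lambda\beta^j,\quad0\le\alpha_s-\alpha=O(\beta^{-1}),\quad0\le\beta_s-\beta=O(\beta^{-4}).\tag{15}$$
Below, $\chi_0$ is a fixed smooth nondecreasing function, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$.

### 5.3. Necessity in Theorem 3(i)

Take $j=2$ and $\ell'=3\ell$, and put $N=\alpha/\beta$. Suppose that the diffusion is consistent. We count the passages from $B(p,\ell)$ to $o$ during the interval (15). In this subsection, $C$ is an absolute constant.

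**Lower bound.** At any time $s$ of the interval, $X_s\in B(p,\ell)$ and $Y_s=y_0$ with probability at least $1/5$.

Let $u$ vanish at $o$, have slope $3$ along $op$, and have slope $1$ along the initial segment of length $L/2$ of each $py_i$. It satisfies the gluing condition at $p$, and $u\le13\ell$ on $B(p,\ell)$. While $Y=y_0$, the drift of $u(X)$ on this tree is at most $-\beta L/2$.

By optional stopping, the diffusion with $Y=y_0$ leaves the tree in mean time at most $26\ell/(\beta L)$. It leaves elsewhere than at $o$ with probability at most $26\ell/L$. It therefore hits $o$ within time $T_0=200\ell/(\beta L)$ with probability at least $1/2$.

No Poisson event occurs during this time with probability at least $e^{-2\alpha T_0}$. Cutting the interval into pieces of length $T_0$, we find that the expected number of passages is at least $r\tau$, where
$$r=\frac{\beta L}{4000\,\ell}\,e^{-400N\ell/L}.$$

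**Upper bound.** Let $\Sigma$ be the star formed by $oy_0$, the segment $[-\ell,0]$, and the initial segments of length $L/2$ of the edges $oy_i$, $i\ge1$. Between two passages, the process must travel from $o$ to the boundary of $\Sigma$.

We construct $u(x,y)\ge0$ on $\Sigma$ that vanishes at $o$ together with its first derivatives and is at least $1$ on $\partial\Sigma$. Here $x$ denotes the distance to $o$. On $oy_0$, take $u=0$. On the segment towards the saddle, take
$$u=2e^{-\beta L\ell}(e^{\beta Lx}-1-\beta Lx).$$
All drifts there are at most $-\beta L/2$, so $\mathcal L_su\le\beta^2L^2e^{-\beta L\ell}$.

On the segment of $oy_i$, put $v=\beta(L-\ell)$. The drift is at most $(1+o(1))v$ if $y=y_i$, and at most $-v$ otherwise. Let
$$\kappa=\frac{5\alpha}{16v},\qquad \phi=e^{\kappa x}(1+\mathbf 1_{y=y_i}).$$
The ratio $(\Pi\phi-\phi)/\phi$ equals $-3/8$ for $y=y_i$ and $1/4$ otherwise. Hence
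$$\mathcal L_s\phi\le\big(\tfrac12\kappa^2-\tfrac1{16}\alpha+o(\alpha)\big)\phi\le0$$
for large $L$, since $\kappa^2\le\lambda\alpha/L^2$.

If $\kappa L\ge2$, take $u=e^{-\kappa L/2}\chi_0(\kappa x)\phi$. Then $\mathcal L_su\le C\alpha e^{-5N/32}$. If $\kappa L<2$, then $N<7$, and we take $u=\chi_0(2x/L)$, for which $\mathcal L_su\le C\beta$. In both cases $\mathcal L_su\le C\beta e^{-N/8}$.

Apply Dynkin's formula on the successive journeys from $o$ to $\partial\Sigma$. Their expected number is at most $\tau$ times the upper bound on $\mathcal L_su$. Therefore
$$r\le\tau^{-1}+\beta^2L^2e^{-\beta/(4b)}+C\beta e^{-N/8}.$$
Fix $L$ large in terms of $b$ and $\lambda$. The last term is then at most $r/2$, for every $N>0$. Moreover, $N\le2\lambda\beta$ gives $r\ge e^{-\beta/(8b)}$. This is a contradiction as $\beta\to\infty$. ∎

### 5.4. Necessity in Theorem 3(ii)

By part (i), we may assume that $\alpha_t/\beta_t^2\to\infty$. Take $j=3$, fix $L$, and choose $\ell'$ so that $U(o)=U(p)=:U_*$. On the intervals (15), $\epsilon=\beta^2/\alpha$ satisfies
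$$\epsilon\to0,\qquad\epsilon\beta\ge1/(2\lambda).$$
Suppose that $J_t\to0$. We obtain a contradiction with a perturbed test function, in the manner of [13].

On $(0,\ell']$, the constants $\sigma_y=-\frac12(U_y'-U')$ equal $-3L/2$ for $y_0$ and $L/2$ otherwise. Thus $\Pi\sigma=0$ and $\Pi\sigma^2=3L^2/4$. The generator with frozen coefficients is $\mathcal M+\alpha(\Pi-I)$, where $\mathcal M=\hat{\mathcal L}+\beta\sigma\partial_x$.

Put $\theta=L^3/(4\lambda)$ and $\rho=\theta\ell'/(16L)$. Let $\vartheta$ be smooth and nondecreasing, with $\vartheta(s)=s$ on $[0,1]$ and $\vartheta=2$ on $[3,\infty)$. On $op$ define
$$g(x)=\mathbf 1_{x>0}\big[\theta x-4L\rho\,\vartheta(\beta x/\rho)\big],\qquad w=e^{\beta(U-U_*)+g},$$
$$\chi(x)=\chi_0(\beta(x+\ell))\,\chi_0(\beta(\ell'-x)),\qquad\varphi_0(x)=\int_{-\ell}^x\chi w.$$
For $x>0$ define the correctors
$$\varphi_1=\frac\beta\alpha\sigma\varphi_0',\qquad\varphi_2=\frac1\alpha(I-\Pi)\mathcal M\varphi_1.$$
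They satisfy $\varphi_i^{(k)}=O(\epsilon^i\beta^{k-1}w)$, and
$$\big(\mathcal M+\alpha(\Pi-I)\big)(\varphi_0+\varphi_1+\varphi_2)=\tfrac12(\chi'+g'\chi)w+\tfrac34L^2\epsilon\,\varphi_0''+O(\epsilon^2\beta w).$$

Let $\varphi=\varphi_0+\chi_0(\beta x/\rho)(\varphi_1+\varphi_2)$. By (15), replacing the frozen generator by $\mathcal L_s$ changes its action on $\varphi$ by $o(w)$. We examine four regions, for large $\beta$.

- For $x<0$ there is no noise. Since $\beta_s\ge\beta$ and $U'\varphi'\ge0$, we have $\mathcal L_s\varphi\le\frac12\chi'w$.
- For $0<x<\rho/\beta$ we have $g'=\theta-4L\beta$. Hence $\mathcal L_s\varphi\le(-2L+\frac32L+o(1))\beta w\le0$.
- For $\rho/\beta\le x\le\ell'-1/\beta$ we have $g'\le\theta$ and $U'\le-L/2$. Hence $\mathcal L_s\varphi\le\big(\frac\theta2-(\frac38L^3-o(1))\epsilon\beta\big)w\le0$.
- For $x>\ell'-1/\beta$ the function $w$ is bounded. Hence $\mathcal L_s\varphi\le\frac12\chi'w+o(\beta)$.

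Extend $\varphi$ by zero on the edges $oy_i$. On $py_i$, extend it by $\varphi_0(\ell')$ times a fixed cutoff that decreases from $1$ to $0$ between distances $L/4$ and $L/2$ from $p$. Then $\varphi(\cdot,y)\in\mathcal D$ and
$$\|\varphi\|_\infty\le Ce^{\beta(L^2-U_*)}=o(\tau).$$
Where this cutoff varies, $U\ge1.1L^2$. By Theorem 2(i), these regions contribute $o(1)$ to $\mathbb E\mathcal L_s\varphi(Z_s)$.

Finally, $|\chi'w|\le C\beta$, and $n_s-\mu_\beta\to0$ in total variation by assumption. Hence, uniformly on the interval,
$$\mathbb E\mathcal L_s\varphi(Z_s)\le\tfrac12\mu_\beta(o)\int\chi'e^g\,dx+o(\beta)=\tfrac12\mu_\beta(o)\big(1-e^{\theta\ell'/2}+o(1)\big)+o(\beta).$$
Since $U$ grows linearly away from $o$ and $p$, we have $\mu_\beta(o)\ge\beta/C$. The right-hand side is therefore at most $-\beta/C$. Integrating over the interval gives $\tau\beta/C\le2\|\varphi\|_\infty=o(\tau)$, a contradiction. ∎

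## 6. Isoperimetric inequality

This section is independent of the stochastic processes. We write $\mu=\mu_\beta$, with $\beta$ large.

**Proposition 10.** *There is $s_0\asymp\beta^{-1/2}$ with the following property. For $(\bar s,c)=(1,c^\star)$ or $(s_0,c^\circ)$, there is a continuous $q>0$ on $[0,\bar s]$ such that*
$$\int_0^{\bar s}q\le C,\qquad\min(s,\bar s-s)\,q(s)\le C\beta^{-1/2}e^{c\beta},$$
*and every open set $A$ with finite boundary and $\mu(A)=s\in(0,\bar s)$ satisfies $\max_{\partial A}\mu\ge1/q(s)$.*

*Proof.* Let $I(s)$ be the infimum of $\max_{\partial A}\mu$ over such sets. Then $\min\mu\le I\le\max\mu$.

**Integral bound.** Since $U$ is monotone on each edge, the set $\{\mu>p\}$ has at most $|V|$ components, where $V$ includes the added vertices. If $\max_{\partial A}\mu\le p$, each component is contained in $A$ or disjoint from it. Hence $\mu(A)$ belongs to a set $E_p$ that is a union of at most $2^{|V|}$ closed intervals of length $\mu(\{\mu\le p\})$.

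Summing over the powers of two in $(\min\mu,2\max\mu]$ gives $1/I\le\sum_p\frac2p\mathbf 1_{E_p}$. The integral of this step function is at most
$$2^{|V|+1}\int_\Gamma\mu(x)\sum_{p\ge\mu(x)}\frac1p\,dx\le2^{|V|+2}\int_\Gamma dx.$$
Thus $1/I$ has a positive continuous majorant $q_1$ with $\int_0^1q_1\le C$.

**Pointwise bound.** On each edge, $U$ is monotone and $U''=2$. Comparison with a Gaussian integral gives, for every Borel set $A$,
$$\mu(A)\le C\beta^{-1/2}\sup_A\mu.\tag{16}$$
Fix $x^\star\in M_\nu$. If $x^\star\notin A$, let $x$ minimize $U$ on $\overline A$. There is a path from $x$ to $x^\star$ on which $U\le U(x)+c^\star$, and this path meets $\partial A$. By (16),
$$\max_{\partial A}\mu\ge e^{-c^\star\beta}\mu(x)\ge C^{-1}\sqrt\beta\,e^{-c^\star\beta}\mu(A).$$
If $x^\star\in A$, apply the same argument to the complement. We obtain
$$\min(s,1-s)/I(s)\le C\beta^{-1/2}e^{c^\star\beta}.$$

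Applying (16) to $\Gamma$ gives $\mu\ge\sqrt\beta/C$ on $M_\nu$. We can therefore choose $s_0\asymp\beta^{-1/2}$ so that $\mu(B(z,1/\beta))>s_0$ for all $z\in M_\nu$. If $\mu(A)\le s_0$, each of these balls contains a point outside $A$. A minimizer $x$ of $U$ on $\overline A$ is joined to one such point by a path on which $U\le U(x)+c^\circ+2D/\beta$. The same argument now gives
$$s/I(s)\le C\beta^{-1/2}e^{c^\circ\beta},\qquad s\le s_0.$$

In each case, take for $q$ the minimum of $q_1$ and the corresponding pointwise bound on $1/I$. ∎
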